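\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Spherical harmonics and Nikodym sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The space $H_\ell$ of real spherical harmonics of degree $\ell$ has dimension only $2\ell+1$, so one expects the nodal set $f=0$ of such a function to be tightly constrained. For $\ell=3$ Hitchin \cite{Hi} found an exact constraint: the sign of one invariant decides whether the curve passes through the vertices of an icosahedron. Here we go to the other extreme and ask what the nodal set can look like as $\ell\to\infty$.

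Let $\nu(f)$ be $1/\ell$ times arc length on the nodal set. The Legendre polynomial vanishes on parallels, and $\nu(f)$ tends to the constant density $1/\pi$. For a random harmonic it tends to the constant $1/(2\sqrt2)$ \cite{Ne}. Finding the possible limits is a problem of Zelditch \cite[\S2.2]{Z2}, and the usual guide has been the geodesic flow. Any weak limit of the distribution of $f^2$ on the unit tangent bundle, a {\it quantum limit}, is invariant under the flow, and a sequence is {\it quantum ergodic} if it converges in this sense to Liouville measure. Zelditch showed that this condition determines the limiting distribution of the complex zeros, and conjectured that for ergodic flows the real zeros become uniformly distributed \cite{Z1}. We shall see that on the sphere the real zeros of a quantum ergodic sequence can be prescribed point by point.

A {\it pattern} $w$ consists of measurable amplitudes $A_1,\dots,A_r\ge0$ and unit tangent fields $\xi_1,\dots,\xi_r$ on $S^2$. We require that almost everywhere the $A_j$ are not all zero and no two $\xi_j$ are parallel, and that the pattern is even: $A_j(-x)=A_j(x)$, $\xi_j(-x)=\pm\xi_j(x)$. For each choice of phases $\tau\in(\R/2\pi\Z)^r$ it gives a sum of plane waves on the tangent plane at $x$,
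$$w_{x,\tau}(y)=\sum_{j=1}^rA_j(x)\cos\big((\xi_j(x),y)+\tau_j\big).$$
For $f\in H_\ell$ put $f^x(y)=f(\exp_x(y/\ell))$, and let $[u]$ denote $u$ divided by its $L^2$ norm on the unit disc. A sequence of harmonics {\it follows} $w$ if $(x,[f^x])$ converges in distribution to $(x,[w_{x,\tau}])$, where $x$ and $\tau$ are independent and uniform. Functions of $y$ are given the topology of $C^\infty$ convergence on compact sets. Apart from the normalization this is the local weak convergence of \cite{In,ABL}.

\medskip
{\bf Theorem}: {\it Let $w$ be any pattern. Each $H_\ell$ contains an orthonormal set of $(1-o(1))(2\ell+1)$ functions such that every sequence chosen from these sets, with $\ell\to\infty$, is quantum ergodic and follows $w$. Its nodal measures converge to the mean nodal measure of $w$. In particular we may arrange either of the following.}
\begin{itemize}
\item {\it The limit of $\nu(f)$ has any given even measurable density with values in $[1/\pi,\sqrt2/\pi]$.}
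\item {\it Along all but $o(\ell)$ of their length, the nodal curves become tangent to any given even measurable line field.}
\end{itemize}

So almost every member of a quantum ergodic orthonormal basis can draw the same picture with its nodal lines, for instance by shading a neighbourhood of the edges of an icosahedron. The same construction gives all the weak limits of $|f|^p/\|f\|_p^p$. For $p=2$ these are the mixtures of uniform measures on great circles \cite{JZ}. We show that {\it for every other finite $p>0$ they are all the even probability measures}.

The closest earlier results prescribe the topology of the nodal set \cite{EJN}, or the function itself within a bounded number of wavelengths of finitely many points \cite{EPT}. In the opposite direction, Han \cite{Ha} showed that equidistribution of $f^2$ at small scales makes the limits of $\nu(f)$ comparable to area. We do not find every limit of $\nu(f)$. Nor do we disprove Zelditch's conjecture, since the flow on the sphere is not ergodic: what follows is that it cannot be deduced from quantum ergodicity alone.

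The method is to send waves along the great circles of a Nikodym set \cite{Ni,Da}, so that they fill one small disc and are almost invisible elsewhere. Laying waves along the tubes of such a set is an idea which goes back to Fefferman \cite{Fe}.

\section{Pencils of great circles}
Take polar coordinates $(\theta,\varphi)$ about a point $q\in S^2$, and let $v(s)$ be the point of the equator with longitude $s$. The vector $q+iv(s)$ is null, so $(q+iv(s),x)^\ell$ is harmonic. For a smooth real function $a$ of period $\pi$ define
$$F_{q,a}(x)=\sqrt{\frac{\ell}{8\pi}}\int_0^{2\pi}a(s)\,(q+iv(s),x)^\ell\,ds.$$
Replacing $s$ by $s+\pi$ shows that this is real. When $a=1$ it is a multiple of Laplace's integral for the Legendre polynomial.

\begin{prp}\label{laplace}
We have $\|F_{q,a}\|_2\le C\sup|a|$ and, locally uniformly away from $\pm q$,
$$F_{q,a}=\frac{a(\varphi)}{\sqrt{\sin\theta}}\cos\big((\ell+\tfrac12)\theta-\tfrac\pi4\big)+o(1).$$
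\end{prp}
\begin{prf}
If $c,c'$ are null, invariance shows that $\int(c,x)^\ell(c',x)^\ell dS$ is a constant times $(c,c')^\ell$. Taking $c'=\bar c$ to find the constant, we see that the inner product of $(q+iv(s),x)^\ell$ and $(q+iv(s'),x)^\ell$ is $O(\ell^{-1/2})\cos^{2\ell}((s-s')/2)$. Integrating in $s,s'$ gives the bound.

With $\sigma=s-\varphi$,
$$(q+iv(s),x)=\cos\theta+i\sin\theta\cos\sigma=e^{i\theta}\big(1-\tfrac i2e^{-i\theta}\sin\theta\,\sigma^2+O(\sigma^4)\big).$$
This has modulus less than $1$ unless $\sigma=0$ or $\pi$. By Laplace's method $\sigma=0$ contributes
$$a(\varphi)\sqrt{\frac{2\pi}{\ell\sin\theta}}\;e^{i((\ell+1/2)\theta-\pi/4)}+o(\ell^{-1/2})$$
to the integral, and $\sigma=\pi$ contributes the conjugate.
\end{prf}

When $a\ge0$ we call $(q,a)$ a {\it pencil}, with poles $\pm q$, amplitude $A=a(\varphi)/\sqrt{\sin\theta}$ and direction $\xi=\nabla\theta$. A {\it system} is a finite set of pencils $(q_k,a_k)$, no two with the same poles. Its amplitudes and directions define functions $w_{x,\tau}$ as above, and its harmonics are $g_\ell=\sum_kF_{q_k,a_k}$.

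\begin{prp}\label{local}
For any system, $(x,g_\ell^x)$ converges in distribution to $(x,w_{x,\tau})$.
\end{prp}
\begin{prf}
Let $\theta_k$ be the distance from $q_k$, and let $\tau(\ell,x)$ have components $(\ell+\frac12)\theta_k(x)-\frac\pi4$. By Proposition \ref{laplace},
\begin{equation}\label{close}
g_\ell^x-w_{x,\tau(\ell,x)}\to0
\end{equation}
locally uniformly in $y$ and in $x$ away from the poles. Interior elliptic estimates give the same for all derivatives in $y$.

If the integers $n_k$ are not all zero, then $\sum n_k\theta_k$ fails to be differentiable at some pole, so it is not constant. It is analytic off the poles, hence its gradient is non-zero almost everywhere and it pushes area forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma $\exp(i\sum n_k\tau_k(\ell,x))$ tends weakly to zero. Weyl's criterion now shows that $(x,\tau(\ell,x))$ becomes uniformly distributed.
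\end{prf}

Obtaining random phases by averaging over the base point is a device used by Bourgain on the torus \cite{Bo}.

\section{Nodal length}
From now on we record the tangent line of the nodal curve too, so that $\nu(f)$ is a measure on the bundle of tangent lines to $S^2$. By its density we mean that of its projection to $S^2$. Crofton's formula gives the length of a curve $Z$ as $\frac14\int\#(Z\cap n^\perp)\,dS(n)$. Almost every great circle meets the nodal set at most $2\ell$ times, so $\nu(f)$ has mass at most $2\pi$.

Fix a smooth radial function $\chi\ge0$ on the plane, with compact support and integral $1$. If $\psi$ is a continuous function on the bundle and $u$ is a smooth function on $T_xS^2$, put
$$N_\psi(x,u)=\int_{u=0,\ du\ne0}\chi\,\psi(x,\ker du)\,ds .$$
Fubini's theorem and the bound on the mass give
\begin{equation}\label{fub}
\int\psi\,d\nu(f)=\int_{S^2}N_\psi(x,f^x)\,dS+o(1).
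\end{equation}
The {\it mean nodal measure} $\nu_w$ of a pattern is defined by replacing $f^x$ on the right by $w_{x,\tau}$ and averaging over $\tau$.

\begin{lemma}\label{cont}
$N_\psi$ is continuous at $(x,u)$ whenever $u$ is a non-zero solution of the Helmholtz equation $u_{11}+u_{22}+u=0$.
\end{lemma}
\begin{prf}
The singular points of $u=0$ are isolated \cite{Ch}, and away from them the implicit function theorem applies. At a singular point of order $k$ choose independent directions $e,e'$ with $\partial_e^ku\ne0$ and $\partial_{e'}^ku\ne0$. By Rolle's theorem, in a small disc of radius $\eta$ about the point any function near $u$ has at most $k$ zeros on each line parallel to $e$ or $e'$. Its nodal length there is therefore $O(\eta)$.
\end{prf}

We must also prevent length from accumulating on a small set.

\begin{lemma}\label{jensen}
Suppose that $f_\ell\in H_\ell$, that $\sup|f_\ell|=O(\ell^C)$, and that the area of $\{|f_\ell|<1/\ell\}$ tends to zero. Then every limit of $\nu(f_\ell)$ has a density, which is at most $6$.
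\end{lemma}
\begin{prf}
Let $B$ be a disc of small radius $\rho$. The $n$ for which $n^\perp$ meets $B$ form a set of area at most $4\pi\rho$, and $n^\perp\cap B$ lies in an arc of length $2\rho$. The mean length of $n^\perp\cap\{|f_\ell|<1/\ell\}$ tends to zero. So, except for a set of $n$ of area $o(1)$, this arc contains a point where $|f_\ell|\ge1/\ell$.

On the circle $f_\ell$ is a trigonometric polynomial, and $|f_\ell(t+is)|\le e^{\ell|s|}\sup|f_\ell|$. Jensen's formula about our point, with radii $2\rho$ and $4\rho$, allows at most $4\rho\ell/\log2+O(\log\ell)$ zeros on the arc. The exceptional circles contribute $o(\ell)$ to Crofton's formula. The mass of $\nu(f_\ell)$ over $B$ is thus at most $(4/\log2)\pi\rho^2+o(1)$, and $4/\log 2<6$.
\end{prf}

Call a system {\it complete} if it contains a pencil with $a=1$. Its amplitudes then have no common zero, and its directions are pairwise non-parallel off finitely many great circles, so it defines a pattern.

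\begin{prp}\label{nodal}
Let $g_\ell$ be the harmonics of a complete system with pattern $w$. Suppose that, along a sequence of degrees, $f_\ell\in H_\ell$ satisfies $\sup|f_\ell|=O(\ell^C)$ and $f_\ell-g_\ell\to0$ locally uniformly off finitely many great circles. Then $f_\ell$ follows $w$ and $\nu(f_\ell)\to\nu_w$. The density of $\nu_w$ is at most $6$.
\end{prp}
\begin{prf}
Let $\Omega$ be the complement of the given circles, the poles, and the circles where two directions are parallel. For $x$ in a compact subset of $\Omega$, (\ref{close}) holds for $f_\ell$, and the $w_{x,\tau}$ form a compact family of non-zero solutions of the Helmholtz equation. As in Proposition \ref{local}, $f_\ell$ follows $w$. Lemma \ref{cont} and (\ref{fub}) show that $\nu(f_\ell)\to\nu_w$ over $\Omega$.

Since $w_{x,\tau}(0)$ is almost surely non-zero, Lemma \ref{jensen} applies. It gives the bound, and shows that no limit has mass over the complement of $\Omega$.
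\end{prf}

\section{Venetian blinds}
It remains to see how general the patterns of systems are. We need a version of the Venetian blind construction \cite{Da,Fa} in which the slats never change their order.

\begin{lemma}\label{blind}
Let $I$ be a bounded interval, $\kappa_1<\kappa_0$ and $\eta>0$. There is a function $b:I\to\R$, made of finitely many linear pieces of slope $\kappa_1$ separated by upward jumps, such that
\begin{itemize}
\item $|b(\alpha)-\kappa_0\alpha|<\eta$ on $I$,
\item for every $\kappa\in[\kappa_1,\kappa_0]$ the image of $\alpha\mapsto b(\alpha)-\kappa\alpha$ has measure less than $\eta$.
\end{itemize}
\end{lemma}
\begin{prf}
Choose $\kappa_0=k_0>k_1>\dots>k_n=\kappa_1$ with gaps less than $\eta/(2|I|)$, and start with $b_0=k_0\alpha$. Suppose $b_i$ has $N_i$ pieces, of slope $k_i$. Cut them into short segments, and turn each segment about its left end until its slope is $k_{i+1}$, keeping its domain. The result $b_{i+1}$ has only upward jumps and is as close to $b_i$ as we please. We may therefore arrange that $b=b_n$ satisfies $|b-b_i|<\eta/(4N_i)$ for all $i$.

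Given $\kappa$, take the nearest $k_i$. The image of $b_i-\kappa\alpha$ consists of $N_i$ intervals of total length less than $\eta/2$. Extending each by $\eta/(4N_i)$ at both ends covers the image of $b-\kappa\alpha$.
\end{prf}

To use this on the sphere, give the point $(\cos t,\sin t,z)/\sqrt{1+z^2}$ the coordinates $(t,z)$, so that $dS\le dt\,dz$. For $\alpha\in I$ let $C_\alpha$ be the great circle
$$z=\alpha\cos t+b(\alpha)\sin t .$$
These circles have three properties.
\begin{itemize}
\item[(i)] Those belonging to one linear piece of $b$ pass through a common pair of poles, on the meridians $\cot t=-\kappa_1$. Different pieces give different poles.
\item[(ii)] In the region $T$ where $-\cot t\in[\kappa_1,\kappa_0]$ their union has area at most $2\pi\eta$.
\item[(iii)] If $\sin t\ge0$ and $\cos t+\kappa_1\sin t>0$, then $z$ is a strictly increasing function of $\alpha$, of slope $\cos t+\kappa_1\sin t$ on each piece. At such longitudes the circles are disjoint.
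\end{itemize}

\begin{prp}\label{disc}
Given $\eps>0$ there are $R>1$ and $\rho_0>0$ with the following property. Let $B$ be a disc with centre $x_0$ and radius $\rho<\rho_0$, and $B^*$ the concentric disc of radius $R\rho$. For any unit vector $\xi$ at $x_0$ and any $\eta>0$ there is a system such that
\begin{itemize}
\item on all but a proportion $\eps$ of $B$ exactly one amplitude is non-zero, this amplitude is within $\eps$ of $1$, and its direction is within $\eps$ of $\pm\xi$,
\item outside $\pm B^*$ all the amplitudes vanish, except on a set of area at most $2\pi\eta$.
\end{itemize}
\end{prp}
\begin{prf}
Let $\delta$ be small, $\rho_0=\delta^2$, and assume as we may that $\eta<\delta$. Put $x_0$ at $(2\rho,0)$ with $\xi$ along the equator, so that $B$ lies in $0<t<4\rho$, $|z|<2\rho$. Apply Lemma \ref{blind} with
$$I=[-3\rho,3\rho],\qquad\kappa_0=-\kappa_1=\delta/\rho .$$
Then $|b|\le4\delta$.

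For $0<t<4\rho$, (iii) holds with slope $1-O(\delta)$, and $z-\alpha=O(\delta\rho)$. So the circles are disjoint in $B$, cover all but a proportion $O(\delta)$ of it, and make an angle $O(\delta)$ with $\xi$ there.

The poles have longitude $t_*=\arctan(\rho/\delta)$, modulo $\pi$. For each of them $\sin\theta(x_0)\ge\rho/(2\delta)$, and so $\sin\theta$ varies on $B$ by a factor $1+O(\delta)$. For each piece of $b$ choose a smooth weight $a\ge0$, supported on the circles of that piece, and equal to $\sqrt{\sin\theta(x_0)}$ on all but a proportion $\delta$ of them. If $\delta$ is small enough in terms of $\eps$, the first statement follows.

The complement of $T$ is $|t|<t_*$ together with its antipodal image. When $|t|<t_*$ the circles satisfy $|z|\le3\rho+4\delta t_*\le7\rho$, so they lie in $B^*$ if $R=10+1/\delta$. The second statement now follows from (ii).
\end{prf}

What matters is that $R$ does not depend on $\eta$.

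\section{Filling the sphere}
We have no control in $B^*\setminus B$, but we can cover that region over with stronger waves. Multiplying a pattern by a positive even function changes neither $[w_{x,\tau}]$ nor $\nu_w$, so assume that $\max_jA_j=1$.

\begin{prp}\label{fill}
Given a pattern $(A_j,\xi_j)$ and $\eps>0$, there is a complete system $(A'_k,\xi'_k)$ with the following property. For each $x$ outside a set of area $\eps$ there are $\lambda>0$ and distinct indices $k_1,\dots,k_r$ such that, at $x$ and for suitable signs,
$$|\lambda A'_{k_j}-A_j|<\eps,\qquad|\xi'_{k_j}\pm\xi_j|<\eps,\qquad\lambda\sum_{k\ne k_1,\dots,k_r}A'_k<\eps .$$
\end{prp}
\begin{prf}
Everything is even, so we work in the projective plane. Let $\eps'$ be a small multiple of $\eps/r$, and take $R,\rho_0$ from Proposition \ref{disc} for $\eps'$. Call a closed disc {\it good} if its radius is less than $\rho_0$ and, on all but a proportion $\eps'$ of it, the pattern is within $\eps'$ of its value at the centre. By Lebesgue's theorem, all small enough discs about almost every point are good.

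We choose good discs in rounds. Let $\Omega$ be the complement of those chosen so far. By Vitali's theorem there are finitely many good discs $B$ whose enlargements $B^*$ are disjoint, lie in $\Omega$, and fill half of its area. Add them to the list. Each round removes at least a proportion $1/(2R^2)$ of $\Omega$. So after finitely many rounds we have discs $B_1,\dots,B_n$, with centres $x_i$, which cover all but area $\eps'$ and satisfy
\begin{equation}\label{order}
B_{i'}^*\cap B_i=\emptyset\qquad(i'>i).
\end{equation}

For each $i$ and $j$ apply Proposition \ref{disc} to $B_i$ and $\xi_j(x_i)$ with $\eta=\eps'/n$, and multiply the resulting weights by $M^iA_j(x_i)$, where $M$ is large. Take all these pencils, together with one more having $a=1$. Discard the uncovered region, the exceptional parts of the good discs, the exceptional sets of Proposition \ref{disc}, and small neighbourhoods of the poles. The area discarded is $O(r\eps')$ and does not depend on $M$.

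Let $x\in B_i$ be a remaining point. By (\ref{order}), the amplitudes belonging to later discs vanish at $x$. Those belonging to earlier discs, and the extra one, add up to $O(M^{i-1})$. Those belonging to $B_i$ vanish apart from one for each $j$, which is $M^i(A_j(x)+O(\eps'))$ and has direction $\pm\xi_j(x)+O(\eps')$. With $\lambda=M^{-i}$ and $M$ large the inequalities hold with $\eps/2$. Finally, rotate the individual pencils very slightly to make their poles distinct.
\end{prf}

\begin{prp}\label{dense}
For every pattern $w$ there are complete systems, with patterns $w^{(s)}$, such that $(x,[w^{(s)}_{x,\tau}])$ converges in distribution to $(x,[w_{x,\tau}])$ and $\nu_{w^{(s)}}\to\nu_w$.
\end{prp}
\begin{prf}
Take $\eps=2^{-s}$ in Proposition \ref{fill}. Almost every $x$ lies in only finitely many of the exceptional sets. At such a point $\lambda w^{(s)}_{x,\tau}-w_{x,\tau'}\to0$ uniformly in $\tau$, where the phases $\tau'_j=\pm\tau_{k_j}$ are again independent and uniform. The $w_{x,\tau'}$ form a compact family of non-zero functions. This gives the first statement, and by Lemma \ref{cont} the mean over $\tau$ of $N_\psi(x,w^{(s)}_{x,\tau})$ converges to that of $N_\psi(x,w_{x,\tau'})$. By Proposition \ref{nodal} these means are bounded almost everywhere by $6\sup|\psi|$, so we may integrate over $x$.
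\end{prf}

\section{Orthonormal bases}
Propositions \ref{nodal} and \ref{dense} already give one harmonic in each degree. To obtain almost a whole basis we start from orthonormal functions which are negligible on most of the sphere, and add to each a small multiple of $g_\ell$.

Let $J_q$ be the self-adjoint generator of rotations about the unit vector $q$, and $Y_m$ the usual orthonormal basis of $H_\ell\otimes\mathbf C$, with $J_3Y_m=mY_m$. The following is proved in the Appendix.

\begin{lemma}\label{packets}
Fix a small $\eps>0$. The span of the $Y_m$ with $m>0$ contains an orthonormal set of $(1-O(\eps))\ell$ functions $v_n$. They are labelled by points $n\in S^2$ which become uniformly distributed in the zone $\eps\le n_3\le1-\eps$, and for all $q$ and $N$
$$\|(J_q-\ell(q,n))^Nv_n\|_2\le C_{N,\eps}\,\ell^{N/2}.$$
\end{lemma}

Say that a quantity is {\it negligible} if it is $O(\ell^{-N})$ for every $N$. If $|(q,n)|\ge c>0$, the lemma shows that the spectral projection of $v_n$ onto $|J_q|\le c\ell/2$ is negligible. We draw three conclusions.
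\begin{itemize}
\item[(a)] Evaluation at $x$ is the inner product with a function of norm $O(\sqrt\ell)$ annihilated by $J_x$. So $v_n(x)$ is negligible where $|(x,n)|\ge c$.
\item[(b)] $J_q$ acts on $F_{q,a}$ by differentiating $a$, so $\|J_q^NF_{q,a}\|_2$ is bounded by Proposition \ref{laplace}. Hence $\langle v_n,F_{q,a}\rangle$ is negligible if $|(q,n)|\ge c$.
\item[(c)] If $n\to n_0$, a quantum limit of $v_n$ is supported where the symbol $x\times\xi$ of $(J_1,J_2,J_3)$ equals $n_0$. Being invariant under the flow, it is the uniform measure on that oriented great circle.
\end{itemize}
For the general facts about quantum limits used here see \cite[Chapter 5]{Zw}. In particular, quantum limits with disjoint supports add.

\begin{thm}\label{main}
Let $w$ be any pattern. There are orthonormal sets $\mathcal F_\ell\subset H_\ell$ of $(1-o(1))(2\ell+1)$ functions such that every sequence $f_\ell\in\mathcal F_\ell$ is quantum ergodic, follows $w$, and satisfies $\nu(f_\ell)\to\nu_w$.
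\end{thm}
\begin{prf}
Fix $s$, put $\eps=2^{-s}$, and let $g_\ell$ be the harmonics of the $s$th system of Proposition \ref{dense}, with poles $\pm q_k$. The functions $\sqrt2\,\mathrm{Re}\,v_n$ and $\sqrt2\,\mathrm{Im}\,v_n$ are orthonormal, because $\bar v_n$ involves only negative $m$. We give both the label $n$.

Cut the zone into $D$ cells of equal area and diameter less than $\eps$, where $D$ is a power of $2$. In the interior of each cell choose a closed set $E_d$ which has null boundary, fills a proportion $1-\eps$ of the cell, and misses all the circles $q_k^\perp$. Up to $o(\ell)$, each $E_d$ contains the same number of labels. So after discarding a proportion $O(\eps)$ of our real functions, we can sort the rest into groups of $D$, with one label from each $E_d$ in a group.

Apply to each group an orthogonal matrix with entries $\pm D^{-1/2}$. We obtain orthonormal functions $e_j$, and there are $(1-O(\eps))(2\ell+1)$ of them. By (c), every quantum limit of these is an average of the uniform measures on great circles $n_d^\perp$ with $n_d\in E_d$, each taken with both orientations. As $\eps\to0$ all such averages tend to Liouville measure.

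By (b), $\langle e_j,g_\ell\rangle$ is negligible. The Gram matrix $G$ of the functions $e_j+\ell^{-5}g_\ell$ therefore has entries $\delta_{jk}+O(\ell^{-10})$, and $\|G-1\|=O(\ell^{-9})$. Applying $G^{-1/2}$ gives orthonormal functions
$$f_j=e_j+\ell^{-5}g_\ell+r_j,\qquad\|r_j\|_2=O(\ell^{-9}),\qquad\sup|r_j|=O(\ell^{-8}).$$
They have the same quantum limits as the $e_j$.

Take any sequence of them with $\ell\to\infty$, and pass to a subsequence on which the $D$ labels converge. By (a), $\ell^5f_j-g_\ell\to0$ locally uniformly off $D$ great circles. By Proposition \ref{nodal} the subsequence follows $w^{(s)}$ and its nodal measures tend to $\nu_{w^{(s)}}$.

The three kinds of convergence in the theorem are metrizable. Let $d(f)$ be the sum of the three distances from the required limits. We have shown that $\limsup_\ell\max_jd(f_j)$ tends to zero as $s\to\infty$. Now let $s$ tend to infinity sufficiently slowly with $\ell$.
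\end{prf}

The two special cases in the introduction follow. A single plane wave vanishes on lines a distance $\pi$ apart and perpendicular to $\xi_1$, so we obtain any line field by taking $\xi_1$ normal to it. Next take $\xi_1,\xi_2$ orthogonal, $A_1=1$ and $0\le A_2\le1$. The mean nodal density is continuous in $A_2$ by Lemma \ref{cont}, and is $1/\pi$ when $A_2=0$. When $A_2=1$ the nodal set is a square grid of side $\sqrt2\pi$, of density $\sqrt2/\pi$. At each $x$ let $A_2(x)$ be the least value which gives the required density.

\section{Limits of $|f|^p$}
Property (ii) of the blind squeezes a fixed amount of $L^2$ mass into an arbitrarily small area. Every other exponent detects this.

\begin{thm}\label{lp}
Let $0<p<\infty$, $p\ne2$. A probability measure on $S^2$ is the weak limit of $|f_\ell|^p\,dS/\|f_\ell\|_p^p$ for some sequence $f_\ell\in H_\ell$ if and only if it is even.
\end{thm}
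\begin{prf}
The condition is necessary since $|f_\ell|$ is even. For the converse, let $B$ be a disc. We shall find, in all large degrees, harmonics which have an arbitrarily small proportion of $\int|f|^p$ outside $\pm B$. Linear combinations of these approximate any finitely supported even measure, and a diagonal argument then finishes the proof.

Put the centre of $B$ at $t=z=0$. Fix a large $K$, and apply Lemma \ref{blind} with $I=[0,1/K]$ and
$$[\kappa_1,\kappa_0]=[-K,K]\quad\hbox{if }p<2,\qquad[\kappa_1,\kappa_0]=[K,2K]\quad\hbox{if }p>2.$$
For $\eta<1$ we have $|b|\le3$, so the parts of the circles with $|t|\le2/K$ lie in $B$, as does one pole of each pencil. On each piece define the weight by $a^2|d\varphi|=\beta^2d\alpha$. Here $0\le\beta\le1$ is smooth, supported inside the piece, and equal to $1$ on half of it.

Put $E=\sum A_k^2$. Then $E\,dS$ is the integral, with respect to $\beta^2d\alpha$, of arc length on $C_\alpha$. So $\int_TE\,dS$ lies between positive constants independent of $\eta$. By (ii) and H\"older's inequality, as $\eta\to0$
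\begin{equation}\label{holder}
\int_TE^{p/2}\,dS\to0\quad(p<2),\qquad\int_TE^{p/2}\,dS\to\infty\quad(p>2).
\end{equation}
Where (iii) holds at most one amplitude is non-zero, and on the circles $E$ is comparable to $\beta^2/(\cos t+\kappa_1\sin t)$. Let $m(x)$ be the mean of $|w_{x,\tau}(0)|^p$ over $\tau$. It is at most $(E/2)^{p/2}$ if $p<2$, and at least this if $p>2$.

Suppose $p<2$. The $g_\ell$ are bounded in $L^2$, so Proposition \ref{local} gives $|g_\ell|^p\,dS\to m\,dS$. Outside $\pm B$ the function $m$ is supported in $T$, and by (\ref{holder}) its integral there tends to zero with $\eta$. Its integral over $0<t<1/(2K)$, where (iii) holds, is bounded below independently of $\eta$.

Suppose $p>2$. Now (iii) holds for $0\le t\le\pi-2/K$, with slope bounded below. So by Proposition \ref{laplace}, outside $\pm B$ and for large $\ell$, $|g_\ell|$ has a bound independent of $\eta$. But by Fatou's lemma $\liminf_\ell\int|g_\ell|^p\ge\int m$, which tends to infinity as $\eta\to0$.
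\end{prf}

\begin{rmk}
The identity $\int|f|\,(\ell(\ell+1)\psi-\Delta\psi)\,dS=2\int_{f=0}\psi\,|\nabla f|\,ds$ of \cite{SZ}, in which $\Delta$ is the positive Laplacian, shows that $|f|\,dS$ and the nodal measure $|\nabla f|\,ds$ have the same normalized limits. The distribution of this weighted measure is considered in \cite{Z2}. On the sphere its limits are exactly the even probability measures.
\end{rmk}

\section{Resonances}
The phases in a pattern are independent, and it is natural to ask whether they could be locked together. The simplest case is the hexagonal wave $\sum_1^3\cos(\xi_j,y)$ with $\xi_1+\xi_2+\xi_3=0$. Here the curvature of the sphere does give an obstruction.

We use the converse of Abel's theorem \cite{Gr,PP}. Suppose that $r$ analytic arcs in the projective plane meet a line transversally at distinct points. Suppose also that they carry non-zero analytic $1$-forms whose trace, the sum over the intersections with a variable nearby line, vanishes. Then the arcs lie on an algebraic curve of degree $r$, and the forms are restrictions of a rational differential on it.

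\begin{prp}\label{parity}
Let $\phi_1,\dots,\phi_r$ be analytic solutions of $|\nabla\phi|=1$ on a connected open set in $S^2$. If $\sum n_j\phi_j$ is constant, with $n_j\in\Z$, then $\sum n_j$ is even.
\end{prp}
\begin{prf}
Combining terms whose gradients agree up to sign does not change the parity. So after shrinking the set we may assume that no $n_j$ is zero and no two gradients are parallel.

The gradient lines of $\phi_j$ are great circles, so $u_j(x)=x\times\nabla\phi_j(x)$ is constant along them. Differentiating $(u_j(x),x)=0$ shows that $[u_j]$ traces an arc in the projective plane, transverse to the line $x^\perp$. Define a vector-valued function $V$ on these arcs by $V=n_ju_j$. Since $\sum n_ju_j(x)=0$, the trace of $dV$ vanishes. Apply the theorem to its components in a generic basis. The arcs lie on a curve $C$ of degree $r$, on which $dV$ is rational. If $z=(z_1,z_2,1)$ is the position vector in a generic affine chart, then $V=\lambda z$ and $z\times dV=\lambda\,z\times dz$. So $V$ itself is rational.

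By B\'ezout's theorem $x^\perp$ meets $C$ only on the arcs, and transversally. Each component of $C$ thus contains an arc, so it is real and $V$ is real on it. The function $(V,V)$ is a constant $n^2$ on the component, and all its arcs have $n_j=\pm n$. The real points of its normalization form circles, on which $V$ is finite and non-zero. On these circles $(V,x)$ vanishes once for each arc, and changes sign each time. The number of arcs on each component is therefore even.
\end{prf}

Suppose then that a sequence of harmonics has locally the form $\sum A_j\cos(\ell\phi_j+c_j)+o(1)$, with finitely many such $\phi_j$ and with $A_j,c_j$ continuous. The argument of Proposition \ref{local} distributes the phases uniformly on cosets of the subgroup annihilated by the relations $(n_j)$. By Proposition \ref{parity} this subgroup contains $(\pi,\dots,\pi)$. Every local limit is therefore symmetric under a change of sign, and the hexagonal wave, whose range is $[-3/2,3]$, cannot be produced in this way. This agrees with the conjecture \cite{MT} that a spherical harmonic of large degree is positive on about half of the sphere. We do not prove that conjecture for general sequences.

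\section{Appendix: Wave packets}
We prove Lemma \ref{packets} using a standard windowed Fourier system in the index $m$. Choose a smooth real function $h$, supported in $[0,1+\eps]$, with $\sum_{k\in\Z}h(s+k)^2=1$. Let $L=\lfloor\sqrt\ell\rfloor$. Let $m_0$ run through the multiples of $\lceil(1+\eps)L\rceil$ in $[\eps\ell,(1-\eps)\ell]$, and $\gamma$ through the $L$ multiples of $2\pi/L$. Put
$$v[h]=\frac1{\sqrt L}\sum_mh\Big(\frac{m-m_0}L\Big)e^{-im\gamma}\,Y_m ,$$
and label this function by the point $n$ of height $n_3=m_0/\ell$ and longitude $\gamma$.

Functions with different $m_0$ involve disjoint sets of $Y_m$. For equal $m_0$, summing first over each residue class modulo $L$ shows that they are orthonormal. Their number is asymptotic to $\ell(1-2\eps)/(1+\eps)$. Since the area element is $dn_3\,d\gamma$, the labels become uniformly distributed in the zone.

We have $(J_1\pm iJ_2)Y_m=\sqrt{\ell(\ell+1)-m(m\pm1)}\,Y_{m\pm1}$. So for any smooth compactly supported profile $h$, and large $\ell$,
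\begin{align*}
(J_3-\ell n_3)\,v[h]&=v[\,Ls\,h(s)\,],\\
\big(J_1\pm iJ_2-\ell(n_1\pm in_2)\big)\,v[h]&=\ell e^{\pm i\gamma}\,v\Big[c_\pm(s)\,h(s\mp1/L)-\sqrt{1-n_3^2}\;h(s)\Big],
\end{align*}
where $\ell c_\pm(s)=\sqrt{\ell(\ell+1)-m(m\mp1)}$ with $m=m_0+Ls$. As $n_3\le1-\eps$, the function $c_\pm-\sqrt{1-n_3^2}$ and all its derivatives are $O(\ell^{-1/2})$ for bounded $s$.

It follows that $\ell^{-1/2}(J_q-\ell(q,n))\,v[h]=v[\tilde h]$, where each derivative of $\tilde h$ is bounded in terms of those of $h$, uniformly in $\ell,n,q$. The support grows by at most $1/L$ at each end. Repeating this $N$ times gives a bounded profile with bounded support, and hence a function of bounded norm. This is the required estimate.

\end{document}
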